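\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newproof{pf}{Proof}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\journal{}
\begin{document}

\begin{frontmatter}
\title{Strict concavity of radial Regge trajectories and its relation to the quark mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ursey found that the semi-relativistic bag Hamiltonian of Lichtenberg et al.\ has linear Regge trajectories for massless quarks. In 2019, Choun argued that linearity requires a vanishing quark mass $m$. His argument uses only the polynomial solutions of the biconfluent Heun equation, which do not give the spectrum. We prove a stronger statement for the true spectrum. For every $m>0$, every string tension and every angular momentum, the radial trajectory is strictly concave from the ground state upward. Thus any three of its levels are collinear if and only if $m=0$. We bound the curvature on both sides, find its asymptotic value, and bound $m$ by three consecutive meson masses. We also show that no orbital trajectory is linear for $m>0$, and that the high daughter trajectories are neither concave nor convex. The proof is non-perturbative. It extends to the positive-energy levels of the Cornell potential.
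\end{abstract}

\begin{keyword}
Heun's equation \sep Exact quantization \sep Level spacing \sep Regge trajectory \sep Quark mass
\MSC 34L15 \sep 34M40 \sep 81Q10
\end{keyword}
\end{frontmatter}

\section{Introduction}

When the power series of a wave function obeys a 2-term recurrence relation, as for the oscillator and Coulomb potentials, all bound states are found by making the series terminate. With a 3-term relation this procedure gives only isolated levels, and even qualitative questions require another method. We study one such question, the spacing of the levels, for the radial equation
\begin{equation}
\left[-\frac{d^2}{dr^2}+\frac{L(L+1)}{r^2}+V(r)\right]u=\cE u,
\qquad V(r)=\gamma r^2+\beta r-\frac{\alpha}{r},
\label{radial}
\end{equation}
where $\gamma>0$ and $\alpha,\beta\ge0$. We allow any real $L\ge0$. Putting $x=\gamma^{1/4}r$, $\lambda=\gamma^{-1/2}\cE$, $2\mu=\gamma^{-3/4}\beta$ and $a=\gamma^{-1/4}\alpha$ gives
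\begin{equation}
-u''+\left[\frac{L(L+1)}{x^2}+x^2+2\mu x-\frac ax\right]u=\lambda u .
\label{main}
\end{equation}
After the factor $x^{L+1}e^{-x^2/2-\mu x}$ is removed, this is the biconfluent Heun (BCH) equation \cite{Ronveaux}.

We define the operator in Eq.~(\ref{main}) by its quadratic form on $\mathcal D=\{u\in H^1_0(0,\infty):xu\in L^2\}$. The singular terms are controlled by Hardy's inequality $\|u/x\|\le2\|u'\|$. The spectrum consists of simple eigenvalues $\lambda_{0,L}<\lambda_{1,L}<\cdots$, where the first index counts nodes. By the min--max principle they are continuous in the parameters, increasing in $L$ and $\mu$, and decreasing in $a$. For $\mu=a=0$ they equal
\begin{equation}
e_n=4n+2L+3 .
\end{equation}

The meson Hamiltonian of Lichtenberg et al.\ \cite{Lichtenberg} leads to Eq.~(\ref{main}) with $a=0$ and $\mu$ proportional to the quark mass $m$. G\"ursey \cite{Gursey} obtained linear Regge trajectories from it for $m=0$. Choun \cite{Choun}, and Choun and Sin \cite{ChounSin}, concluded that such trajectories occur only for $m=0$. They required the BCH series to terminate, which quantizes the string tension, and fitted the resulting energies numerically. Termination is not necessary, however. The coefficient of the growing exponential at infinity depends on the energy and can vanish for an infinite series. Amore and Fern\'andez \cite{AF,Fernandez} have stressed for this same equation that bound states exist for all values of the parameters, and that polynomial solutions of different degrees generally belong to different Hamiltonians. The argument of \cite{Choun} therefore does not determine the shape of a trajectory.

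The closest rigorous results come from the theory of quarkonium levels \cite{GM}. For a potential that is concave as a function of $r^2$, Baumgartner, Grosse and Martin \cite{BGM} proved the ordering $\lambda_{n+1,L}\le\lambda_{n,L+2}$. For the same class, the nodeless level $\lambda_{0,L}$ is concave in $L$ \cite{GM}. Less is known about the dependence on $n$. Martin, Richard and Taxil \cite{MRT} studied the spacing of the $L=0$ levels for small perturbations of the oscillator and of the linear potential. Martin's review \cite{Martin} describes these results and conjectures that the $L=0$ spacing decreases with $n$ for every concave potential. Concavity of meson trajectories has also been proposed from fits to the data \cite{Chen}. We know of no earlier proof that the spacing in Eq.~(\ref{main}) decreases for all $n$ and $L$ at finite coupling.

Section 2 gives such a proof for all $\mu\ge0$ and $0\le a<2\sqrt3$, excluding the pure oscillator. For larger $a$ it covers the levels above an explicit threshold. Section 3 applies the result to mesons and makes it quantitative.

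Our quantization rule is of the kind obtained from Stokes relations by Sibuya \cite{Sibuya} and Voros \cite{Voros}, and used in \cite{DT,BLZ}. Positivity of a problem rotated in the complex plane also underlies the reality proofs for $\mathcal{PT}$-symmetric spectra \cite{DDT,Shin}. The additional step here is to write the second derivative of the quantization phase as the trace of a product of two positive operators.

\section{Quantization without polynomials and the spacing of BCH levels}

Write $\Lambda=\lambda+\mu^2$ and $W[u,v]=uv'-u'v$. Eq.~(\ref{main}) has a Frobenius solution $\phi=x^{L+1}(1+O(x))$. In \ref{appA} we construct a solution $\psi$ with
\begin{equation}
\psi=x^{-(\Lambda+1)/2}e^{x^2/2+\mu x}\bigl(1+O(x^{-1})\bigr),\qquad
\psi'=x\psi\bigl(1+O(x^{-1})\bigr)
\label{psi}
\end{equation}
as $x\to\infty$ in the closed sector $-\pi/2\le\arg x\le0$. Both solutions are analytic in $(\lambda,L,\mu,a)$, and the estimates are locally uniform for complex values of these parameters.

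On the ray $x=-iy$, $y>0$, Eq.~(\ref{main}) becomes $Av=0$, where
\begin{equation}
A=H_0+\lambda+iw,\qquad
H_0=-\frac{d^2}{dy^2}+\frac{L(L+1)}{y^2}+y^2,\qquad
w=2\mu y+\frac ay .
\label{rot}
\end{equation}
The linear and Coulomb terms are now imaginary and have the same sign. The functions
\[
f(y)=e^{i\pi(L+1)/2}\phi(-iy),\qquad g(y)=e^{-i\pi(\Lambda+1)/4}\psi(-iy)
\]
solve $Av=0$, with $f\sim y^{L+1}$ at the origin and $g\sim y^{-(\Lambda+1)/2}e^{-y^2/2-i\mu y}$ at infinity. Their Wronskian $D=W[g,f]$ satisfies
\begin{equation}
W[\psi,\phi]=-e^{i\pi(\Lambda-2L-3)/4}D .
\label{wr}
\end{equation}

We work on the convex set
\[
\mathcal U=\{(\lambda,L,\mu,a):\ L,\mu,a\ge0,\ \lambda>-(2L+3)\},
\]
where $H_0+\lambda$ is strictly positive. On this set $D\ne0$. Otherwise $f$ would be a multiple of $g$, hence an element of $\mathcal D$ with $0=\re\langle f,Af\rangle=\langle f,(H_0+\lambda)f\rangle$.

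For $\mu=a=0$ the functions $f$ and $g$ are real. If also $\lambda\ge0$, then $f$, $f'$, $g$ and $-g'$ are positive at large $y$, so $D>0$. By continuity, $D>0$ on the whole face $\mu=a=0$ of $\mathcal U$. We take the continuous branch of $\arg D$ on $\mathcal U$ that vanishes on this face, and define
\begin{equation}
\cN(\lambda,L)=\frac{\lambda+\mu^2-2L-3}{4}+\frac1\pi\arg D .
\label{N}
\end{equation}

\begin{lem}\label{quant}
If $\lambda_{n,L}>-(2L+3)$, then $\cN(\lambda_{n,L},L)=n$.
\end{lem}

\begin{pf}
On the positive axis $\re\psi$ and $\im\psi$ solve Eq.~(\ref{main}). By Eq.~(\ref{psi}), $\re\psi\to\infty$ and $\im\psi=o(\re\psi)$. At an eigenvalue $\phi$ is bounded, so $\phi$ and $\re\psi$ form a basis of solutions, and $\im\psi$ must be a multiple of $\phi$. Hence $W[\psi,\phi]$ is real, and Eq.~(\ref{wr}) shows that $\cN(\lambda_{n,L},L)$ is an integer.

This integer is $n$ when $\mu=a=0$. Raise $\mu$ to its given value with $a=0$, and then raise $a$. The eigenvalue is positive during the first step and decreases to its final value during the second. The path therefore stays in $\mathcal U$, and by continuity the integer does not change. \qed
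\end{pf}

We next compute the derivatives of $\cN$. Let
\[
G_0=(H_0+\lambda)^{-1},\qquad T=G_0^{1/2}wG_0^{1/2}.
\]
The operator $T$ is nonnegative, and it is bounded by Hardy's inequality. Then $G=A^{-1}=G_0^{1/2}(1+iT)^{-1}G_0^{1/2}$, so that
\begin{equation}
G=P-iQ,\qquad
P=G_0^{1/2}\frac1{1+T^2}G_0^{1/2},\qquad
Q=G_0^{1/2}\frac T{1+T^2}G_0^{1/2}.
\label{PQ}
\end{equation}
Both $P$ and $Q$ are nonnegative. They are Hilbert--Schmidt because $\sum_k(\lambda+e_k)^{-2}<\infty$, and they are injective if $(\mu,a)\neq(0,0)$.

The kernel of $G$ is $G(y,y')=f(y_<)g(y_>)/D$, where $y_<$ and $y_>$ are the smaller and larger of $y,y'$. It is symmetric, so $Q$ has the continuous kernel $-\im G(y,y')$. Mercer's theorem, applied on compact subintervals, gives $\Tr Q=\int_0^\infty Q(y,y)\,dy$. Primes on $\cN$ denote $\lambda$-derivatives.

\begin{lem}\label{trace}
On $\mathcal U$,
\begin{align}
\cN'&=\frac14-\frac1\pi\Tr Q,\qquad \cN''=\frac2\pi\Tr(PQ),\label{dN}\\
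\partial_L\cN&=-\frac12-\frac{2L+1}\pi\int_0^\infty\frac{Q(y,y)}{y^2}\,dy .\label{dL}
\end{align}
If $(\mu,a)\ne(0,0)$, then $\cN'<1/4$, $\cN''>0$ and $\partial_L\cN<-1/2$.
\end{lem}

\begin{pf}
Write $A=-d^2/dy^2+q$ and let a dot denote $\partial_\lambda$ or $\partial_L$, so that $\dot q=1$ or $\dot q=(2L+1)/y^2$. Since $\partial_yW[\dot g,f]=-\dot qfg$,
\begin{equation}
\dot D=\int_\epsilon^R\dot q\,fg\,dy+W[\dot g,f](R)+W[g,\dot f](\epsilon).
\label{Ddot}
\end{equation}

At infinity, integration of $(f/g)'=D/g^2$ gives $fg=O(y^{-1})$. Hence $fg'$ and $f'g=D+fg'$ are bounded. By Eq.~(\ref{psi}) and Cauchy's estimates in the parameters, both $\dot g/g$ and $\dot g'/g'$ equal $-\frac12\dot\Lambda\log y+O(y^{-1})$. Thus
\[
W[\dot g,f](R)/D=-\tfrac12\dot\Lambda\log R+O(R^{-1}).
\]
At the origin, integration of $(g/f)'=-D/f^2$ gives $fg\sim Dy/(2L+1)$. Also $\dot f/f=\dot L\log y+O(y)$ and $(\dot f/f)'=\dot L/y+O(1)$. From $W[g,\dot f]=(\dot f/f)D+(\dot f/f)'fg$ we get
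\[
W[g,\dot f](\epsilon)/D=\dot L\left(\log\epsilon+\frac1{2L+1}\right)+o(1).
\]

Both expressions are real up to terms that tend to zero. Divide Eq.~(\ref{Ddot}) by $D$, take imaginary parts, and let $\epsilon\to0$ and $R\to\infty$. The result is
\[
\im(\dot D/D)=-\int_0^\infty\dot q(y)\,Q(y,y)\,dy .
\]
This proves the formulas for $\cN'$ and $\partial_L\cN$, and shows that their integrals are finite.

In the identity $G(\lambda+\delta)-G(\lambda)=-\delta\,G(\lambda+\delta)G(\lambda)$, both factors on the right are Hilbert--Schmidt. Therefore $dG/d\lambda=-G^2$ in trace norm, and
\[
\frac{d}{d\lambda}\Tr Q=\im\Tr G^2=-2\Tr(PQ).
\]
Finally, $\Tr(PQ)$ is the squared Hilbert--Schmidt norm of $P^{1/2}Q^{1/2}$. The strict inequalities follow from the injectivity of $P$ and $Q$. \qed
\end{pf}

Put $d_n=\lambda_{n+1,L}-\lambda_{n,L}$, and suppose that $\lambda_{n,L}>-(2L+3)$. Lemma \ref{quant} and the mean value theorem for first and second divided differences give
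\begin{equation}
\frac1{d_n}=\cN'(\eta),\qquad
d_n-d_{n+1}=\tfrac12\,d_nd_{n+1}(d_n+d_{n+1})\,\cN''(\xi)
\label{mv}
\end{equation}
for some $\eta\in(\lambda_{n,L},\lambda_{n+1,L})$ and $\xi\in(\lambda_{n,L},\lambda_{n+2,L})$.

\begin{thm}\label{general}
Let $\mu,a\ge0$ be not both zero, and let $\lambda_{n,L}>-(2L+3)$. Then
\begin{gather}
\lambda_{n+1,L}-\lambda_{n,L}>\lambda_{n+2,L}-\lambda_{n+1,L}>4,\label{concave}\\
\lambda_{n,L+1}>\tfrac12\left(\lambda_{n,L}+\lambda_{n+1,L}\right).\label{mid}
\end{gather}
The condition on $\lambda_{n,L}$ holds whenever $a<2(n+L+1)\sqrt{2L+3}$. In particular, it holds for every level when $a<2\sqrt3$.
\end{thm}

\begin{pf}
Eq.~(\ref{concave}) follows from Eq.~(\ref{mv}) and Lemma \ref{trace}.

Let $\lambda_*=\lambda_{n,L+1}\ge\lambda_{n,L}$. The two lemmas give $\cN(\lambda_*,L)>\cN(\lambda_*,L+1)+\frac12=n+\frac12$. By convexity, $\cN(\cdot,L)\le n+\frac12$ on the left half of the interval $[\lambda_{n,L},\lambda_{n+1,L}]$. So $\lambda_*$ lies beyond the midpoint, which is Eq.~(\ref{mid}).

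The last assertions follow from the comparison with the Coulomb problem, $\lambda_{n,L}\ge-a^2/[4(n+L+1)^2]$. \qed
\end{pf}

The quadratic term can be removed without losing strict concavity.

\begin{cor}\label{cornell}
Let $\cE_0<\cE_1<\cdots$ be the levels of the Cornell potential $V=\beta r-\alpha/r$, with $\beta>0$ and $\alpha\ge0$, at any fixed $L\ge0$. If $\cE_n>0$, then $\cE_{n+1}-\cE_n>\cE_{n+2}-\cE_{n+1}$.
\end{cor}

\begin{pf}
Add $\gamma r^2$ with $0<\gamma\le1$ and undo the scaling. Eq.~(\ref{mv}) and the formula $\cN''=\frac2\pi\Tr(PQ)$ keep their form, with $\cE$ in place of $\lambda$ and
\[
A=-\frac{d^2}{dy^2}+\frac{L(L+1)}{y^2}+\gamma y^2+\cE+iw,\qquad w=\beta y+\frac\alpha y .
\]
We have $P=G^*(\re A)G\ge\cE\,G^*G$ and $Q=GwG^*$. Fix a unit vector $\chi\in C_c^\infty(0,\infty)$. Since $\langle G^{*2}\chi,A^2\chi\rangle=1$, the Cauchy--Schwarz inequality gives, for $\cE>0$,
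\[
\Tr(PQ)\ge\cE\Tr(GQG^*)\ge\cE\,\|w^{1/2}G^{*2}\chi\|^2\ge\frac{\cE}{\|w^{-1/2}A^2\chi\|^2}.
\]
Thus $\cN''$ has a positive lower bound, independent of $\gamma$, on each compact interval of positive energies. As $\gamma\to0$, the eigenvalues converge to those of the Cornell potential by the min--max principle, because $C_c^\infty(0,\infty)$ is a common form core. The limiting eigenvalues are simple, so the right side of the second formula in Eq.~(\ref{mv}) stays bounded away from zero. \qed
\end{pf}

For $\alpha=0$ this covers every level of the linear potential at every $L$. For $\alpha>0$ it proves the conjecture of \cite{Martin} for the positive-energy Cornell levels and extends it to $L>0$. It does not cover triples that begin at one of the finitely many levels with $\cE_n\le0$.

\section{Application: Regge trajectories of a massive quark-antiquark pair}

For two quarks of mass $m\ge0$ bound by the scalar potential $br$, with tension $b>0$, the meson mass $E$ is determined by \cite{Lichtenberg,Gursey,Choun}
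\begin{equation}
4\left[-\frac{d^2}{dr^2}+\frac{L(L+1)}{r^2}+\left(m+\frac{br}2\right)^2\right]u=E^2u .
\label{bag}
\end{equation}
With $x=\sqrt{b/2}\,r$, this is Eq.~(\ref{main}) with
\begin{equation}
a=0,\qquad \mu=m\sqrt{2/b},\qquad E_{n,L}^2=2b\lambda_{n,L}+4m^2 .
\end{equation}
For $m=0$ we recover G\"ursey's formula $(E^{(0)}_{n,L})^2=4b(2n+L+3/2)$.

For every $\epsilon>0$ we have $x^2\le(x+\mu)^2\le(1+\epsilon)x^2+(1+\epsilon^{-1})\mu^2$. The min--max principle gives $e_n\le\lambda_{n,L}+\mu^2\le(1+\epsilon)e_n+(1+\epsilon^{-1})\mu^2$. Optimizing in $\epsilon$ yields the elementary bounds
\begin{equation}
E^{(0)}_{n,L}\le E_{n,L}\le E^{(0)}_{n,L}+2m .
\label{levels}
\end{equation}
At fixed $m$ and $b$, therefore, $E^2$ grows linearly in $n$ and $L$ to leading order. The quadratic growth in the fits of \cite{Choun} comes from changing $b$ from one level to the next.

To find the curvature we estimate the traces in Lemma \ref{trace}. Let $\lambda>0$. Since $2\sqrt\lambda\,y\le y^2+\lambda\le H_0+\lambda$, we have $\|T\|\le\mu/\sqrt\lambda$. Put $\rho=\lambda/(\lambda+\mu^2)$. Eq.~(\ref{PQ}) then gives
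\begin{equation}
\rho\,G_0\le P\le G_0,\qquad 2\mu\rho\,G_0yG_0\le Q\le2\mu\,G_0yG_0 .
\label{sand}
\end{equation}
The trace of a product of two nonnegative operators is monotone in each factor. Hence
\begin{equation}
\frac{2\mu}\pi\rho S_2\le\frac14-\cN'\le\frac{2\mu}\pi S_2,\qquad
\frac{4\mu}\pi\rho^2S_3\le\cN''\le\frac{4\mu}\pi S_3 .
\label{NS}
\end{equation}
Here $S_j=\sum_k\langle y\rangle_k(\lambda+e_k)^{-j}$, and $\langle\cdot\rangle_k$ is the expectation value in the $k$th eigenstate of $H_0$. These sums involve only the oscillator. We show in \ref{appB} that, for $\lambda\ge2L+3$,
\begin{equation}
S_2\le\frac1{4\lambda^{1/2}},\qquad
\sqrt{\frac3{10}}\,\frac\pi{64\lambda^{3/2}}\le S_3\le\frac1{16\lambda^{3/2}},
\label{S}
\end{equation}
and that both upper bounds are asymptotic equalities as $\lambda\to\infty$ at fixed $L$.

At fixed $L$, we abbreviate
\[
E_n=E_{n,L},\qquad p_n=\sqrt{E_n^2-4m^2},\qquad \Delta_n=E_{n+1}^2-E_n^2 .
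\]

\begin{thm}\label{radialthm}
Let $m,b>0$ and $L\ge0$. For every $n\ge0$,
\begin{equation}
\Delta_n>\Delta_{n+1}>8b,\qquad
\Delta_n-\Delta_{n+1}\ge\frac{17\,mb^2p_n}{E_{n+2}^4}.
\label{lower}
\end{equation}
If $p_n>4m/\pi$, then also
\begin{equation}
\Delta_n-\Delta_{n+1}\le\frac{128}\pi\,\frac{mb^2}{(p_n-4m/\pi)^3}.
\label{upper}
\end{equation}
The constant $128/\pi$ is optimal. As $n\to\infty$,
\begin{equation}
\Delta_n-8b\sim\frac{32}\pi\,\frac{mb}{E_n},\qquad
\Delta_n-\Delta_{n+1}\sim\frac{128}\pi\,\frac{mb^2}{E_n^3}.
\label{asym}
\end{equation}
\end{thm}

\begin{pf}
Here $\Delta_n=2bd_n$ and $\lambda_{n,L}\ge2L+3$, so Theorem \ref{general} applies to every level and gives $\Delta_n>\Delta_{n+1}>8b$.

Write $p^2=2b\lambda$ and $E^2=p^2+4m^2$. Then $\mu\lambda^{-1/2}=2m/p$, $\mu\lambda^{-3/2}=4mb/p^3$ and $\rho=p^2/E^2$. Eqs.~(\ref{NS}) and (\ref{S}) become
\begin{equation}
\cN'\ge\frac14\left(1-\frac{4m}{\pi p}\right),\qquad
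\sqrt{\frac3{10}}\,\frac{mb\,p}{4E^4}\le\cN''\le\frac{mb}{\pi p^3}.
\label{phys}
\end{equation}
We insert these in Eq.~(\ref{mv}), where $p\ge p_n$ and $E\le E_{n+2}$ at the intermediate points. Using $d_n,d_{n+1}>4$ and $32\sqrt{3/10}>17$ gives Eq.~(\ref{lower}). Using $d_{n+1}<d_n\le4p_n/(p_n-4m/\pi)$ gives Eq.~(\ref{upper}).

As $\lambda\to\infty$ we have $\rho\to1$, so $\frac14-\cN'\sim m/(\pi p)$ and $\cN''\sim mb/(\pi p^3)$. Thus $d_n\to4$, and Eq.~(\ref{asym}) follows from Eq.~(\ref{mv}). \qed
\end{pf}

\begin{cor}\label{mass}
Let $m\ge0$ and $b>0$. For any $L$ and any $n_1<n_2<n_3$, the three points $(n_j,E^2_{n_j,L})$ are collinear if and only if $m=0$. Moreover, for all $n$ and $L$,
\begin{equation}
m\le\frac{8\,(\Delta_n-\Delta_{n+1})\,E_{n+2}^4}{\sqrt{4n+2L+3}\;\Delta_{n+1}^{5/2}} .
\label{mbound}
\end{equation}
\end{cor}

\begin{pf}
The case $m=0$ follows from G\"ursey's formula. For $m>0$ the sequence $E_n^2$ is strictly concave, so no three of its points are collinear. Eqs.~(\ref{mv}) and (\ref{phys}) give
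\[
\Delta_n-\Delta_{n+1}\ge\frac{\Delta_{n+1}^3}{4b^2}\,\cN''(\xi)
\ge\sqrt{\frac3{10}}\,\frac{m\,\Delta_{n+1}^3}{16E_{n+2}^4}\,\frac{p_n}b .
\]
Since $p_n^2\ge2be_n$ and $b<\Delta_{n+1}/8$, we have $p_n/b\ge4\sqrt{e_n/\Delta_{n+1}}$. It remains to note that $4\sqrt{10/3}<8$. \qed
\end{pf}

The right side of Eq.~(\ref{mbound}) contains only three meson masses and their quantum numbers, so the tension need not be known. By Eqs.~(\ref{levels}) and (\ref{asym}), it tends to $8m/\pi$ as $n\to\infty$.

We turn to the orbital trajectories, on which $n$ is fixed. Define
\[
\varepsilon_L(\lambda)=\cN(\lambda,L)-\cN(\lambda,L+1)-\tfrac12 .
\]
The bounds on $Q$ in Eq.~(\ref{sand}) also hold for the diagonals of the kernels, because these kernels are continuous. The resolvent identity gives
\[
\partial_LG_0(y,y)=-(2L+1)\int_0^\infty\frac{G_0(y,y')^2}{y'^2}\,dy' .
\]
We integrate Eq.~(\ref{dL}) from $L$ to $L+1$ and interchange the integrals, whose integrands are nonnegative. This yields
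\begin{equation}
\frac{2\mu}\pi\rho R_L\le\varepsilon_L\le\frac{2\mu}\pi R_L,\qquad
R_L=\int_0^\infty y\,\bigl[G_{0,L}(y,y)-G_{0,L+1}(y,y)\bigr]\,dy,
\label{eps}
\end{equation}
where the second subscript of $G_0$ is the angular momentum. By \ref{appB},
\begin{equation}
R_L\sim\frac{L+1}2\,\frac{\log\lambda}{\lambda^{3/2}}\qquad(\lambda\to\infty).
\label{R}
\end{equation}

\begin{thm}\label{orbital}
Let $m,b>0$, and put $C_{n,L}=E^2_{n,L+2}-2E^2_{n,L+1}+E^2_{n,L}$.
\begin{enumerate}[(i)]
\item For all $n$ and $L$, $\;E^2_{n,L+1}-E^2_{n,L}>\frac12\left(E^2_{n+1,L}-E^2_{n,L}\right)>4b$.
\item For each $n$, $C_{n,L}<0$ for infinitely many integers $L$.
\item For each $L$, $\;C_{n,L}\sim\dfrac{32}\pi\,\dfrac{mb^2\log n}{E_{n,L}^3}$ as $n\to\infty$.
\end{enumerate}
Thus no orbital trajectory is linear, and for all large $n$ the trajectory is neither concave nor convex.
\end{thm}

\begin{pf}
Part (i) is Theorem \ref{general}. If (ii) failed, the orbital spacings would eventually be nondecreasing, and by (i) they would stay above a constant larger than $4b$. But Eq.~(\ref{levels}) gives $E^2_{n,L}/L\to4b$.

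For (iii), write $\lambda_j=\lambda_{n,L+j}$ for $j=0,1,2$. Each is asymptotic to $4n$ by Eq.~(\ref{levels}). By Lemma \ref{quant}, the three values $\cN(\lambda_j,L)$ are
\[
n,\qquad n+\tfrac12+\varepsilon_L(\lambda_1),\qquad n+1+\varepsilon_L(\lambda_2)+\varepsilon_{L+1}(\lambda_2).
\]
By Eqs.~(\ref{eps}) and (\ref{R}), their second difference is
\[
\bigl[(L+1)+(L+2)-2(L+1)+o(1)\bigr]\frac\mu\pi\frac{\log\lambda_0}{\lambda_0^{3/2}}
\sim\frac\mu\pi\frac{\log\lambda_0}{\lambda_0^{3/2}} .
\]
Since $\cN'\to1/4$, the differences $\lambda_j-\lambda_0$ are bounded. Taylor's formula and $\cN''=O(\lambda^{-3/2})$ show that the same second difference equals
\[
\cN'(\lambda_0)\,(\lambda_2-2\lambda_1+\lambda_0)+O(\lambda_0^{-3/2}).
\]
Hence $\lambda_2-2\lambda_1+\lambda_0\sim(4\mu/\pi)\lambda_0^{-3/2}\log n$. Multiplication by $2b$ gives (iii). \qed
\end{pf}

The concavity known for the leading trajectory \cite{GM} therefore cannot hold for all of its daughters. The leading terms in Eq.~(\ref{asym}) and in (iii) are those that a semiclassical calculation suggests; see \cite{FFD} for such expansions for power potentials. The trace formulas provide the error control needed to take second differences.

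In this model, exact linearity does characterize massless quarks, as asserted in \cite{Choun}, and any three levels of one radial trajectory are enough to decide it. The tension is not quantized, however, and the limit $m\to0$ is regular. Every trajectory keeps its massless slope asymptotically, and the radial curvature is of first order in $m$. Approximately linear trajectories bound the quark mass through Eq.~(\ref{mbound}) without forcing it to vanish. The spectrum of Eq.~(\ref{bag}) thus does not show that confinement implies chiral symmetry.

\appendix
\section{A solution of the BCH equation in a sector}\label{appA}

We use the standard Volterra construction at an irregular singular point (cf.\ \cite{Sibuya}). The parameters range over a bounded complex set, and all constants are uniform on it. Put
\[
\Phi(x)=\frac{x^2}2+\mu x-\frac{\Lambda+1}2\log x,\qquad \psi=e^{\Phi}h .
\]
Since $\Phi''+\Phi'^2=x^2+2\mu x-\lambda+O(x^{-1})$, Eq.~(\ref{main}) becomes
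\begin{equation}
(e^{2\Phi}h')'=e^{2\Phi}\sigma h,
\label{heq}
\end{equation}
where $\sigma$ is a linear combination of $x^{-1}$ and $x^{-2}$ whose coefficients are polynomials in the parameters.

For $x$ in the sector $-\pi/2\le\arg x\le0$, let $\Gamma_x$ be the curve that starts at $x$ and satisfies
\[
t^2=x^2+\tau e^{-3\pi i/4},\qquad \tau\ge0 .
\]
It stays in the sector. The angle between the two terms on the right is at most $3\pi/4$, so $|t|^2\ge(|x|^2+\tau)/3$. Let $\Sigma$ be the set of $x$ whose curve lies in $|t|\ge r_0$. This set contains every point of the sector with $|x|\ge2r_0$, and $x\in\Sigma$ implies $\Gamma_x\subset\Sigma$. For large $r_0$, we have on these curves
\[
\frac d{d\tau}\re\,2\Phi(t)=\re\left(e^{-3\pi i/4}\,\frac{\Phi'(t)}t\right)\le-\frac12,\qquad |dt|=\frac{d\tau}{2|t|}.
\]

Consider the equation
\begin{equation}
h(x)=1+\int_{\Gamma_x}ds\int_{\Gamma_s}e^{2\Phi(t)-2\Phi(s)}\sigma(t)h(t)\,dt .
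\end{equation}
The inner integral is bounded by $C|s|^{-2}\sup_\Sigma|h|$, and the double integral by $C'|x|^{-1}\sup_\Sigma|h|$. For large $r_0$, iteration therefore converges uniformly on $\Sigma$. The limit is analytic in the parameters and in the interior of $\Sigma$, and is continuous up to the boundary. It solves Eq.~(\ref{heq}), with $h=1+O(x^{-1})$ and $h'=O(x^{-2})$. This proves Eq.~(\ref{psi}). As a solution of a linear equation, $\psi$ continues analytically to all $x\ne0$ in the sector.

\section{Bounds and asymptotic behavior of the oscillator traces}\label{appB}

By the Hille--Hardy formula \cite[\S18.18]{DLMF}, the diagonal of the heat kernel of $H_0$ is
\[
e^{-tH_0}(y,y)=\frac y{\sinh2t}\,e^{-y^2\coth2t}\,I_{L+1/2}\!\left(\frac{y^2}{\sinh2t}\right).
\]
Let $F_L(z)=\sqrt{2\pi z}\,e^{-z}I_{L+1/2}(z)$. Multiplying the kernel by $y$, integrating, and substituting $z=y^2/\sinh2t$, we obtain
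\begin{equation}
\theta_L(t):=\sum_k\langle y\rangle_k\,e^{-te_k}
=\sqrt{\frac{\sinh2t}{8\pi}}\int_0^\infty e^{-2z\sinh^2t}F_L(z)\,dz .
\label{theta}
\end{equation}
The quantities of Section 3 are the Laplace transforms
\begin{equation}
S_j=\frac1{(j-1)!}\int_0^\infty t^{j-1}e^{-\lambda t}\theta_L\,dt,\qquad
R_L=\int_0^\infty e^{-\lambda t}(\theta_L-\theta_{L+1})\,dt .
\label{lap}
\end{equation}
The monotonicity of $I_\nu(z)$ in $\nu\ge0$ and its expansion for large $z$ \cite[\S\S10.37, 10.40]{DLMF} give
\begin{equation}
0<F_{L+1}\le F_L\le F_0=1-e^{-2z},\qquad F_L(z)=1-\frac{L(L+1)}{2z}+O(z^{-2}).
\label{F}
\end{equation}

For the upper bounds, $F_L\le1$ implies
\begin{equation}
\theta_L(t)\le\frac1{4\sqrt\pi}\left(\frac{\cosh t}{\sinh^3t}\right)^{1/2}\le\frac{t^{-3/2}}{4\sqrt\pi}.
\label{thb}
\end{equation}
The last step is Lazarevi\'c's inequality. It holds because the derivative of $\sinh t\,\cosh^{-1/3}t$ is $\frac23\cosh^{2/3}t+\frac13\cosh^{-4/3}t\ge1$. Substitution in Eq.~(\ref{lap}) gives the upper bounds in Eq.~(\ref{S}). Since $F_L\to1$, Eq.~(\ref{thb}) is an asymptotic equality as $t\to0$. After rescaling $t$ by $\lambda$, dominated convergence shows that the upper bounds are asymptotic equalities as $\lambda\to\infty$.

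For $R_L$, Eq.~(\ref{F}) gives $F_L-F_{L+1}=(L+1)/z+O(z^{-2})$. By Eq.~(\ref{theta}),
\[
\theta_L(t)-\theta_{L+1}(t)=\frac{L+1}{\sqrt\pi}\,\sqrt t\,\log\frac1t+O(\sqrt t)\qquad(0<t\le1).
\]
By Eq.~(\ref{thb}), the range $t>1$ contributes an exponentially small term to Eq.~(\ref{lap}). Since $\int_0^1e^{-\lambda t}\sqrt t\log(1/t)\,dt\sim\frac{\sqrt\pi}2\lambda^{-3/2}\log\lambda$, Eq.~(\ref{R}) follows.

It remains to bound $S_3$ from below. The recurrence relation of the Laguerre polynomials gives
\[
\langle y^2\rangle_k=\frac{e_k}2\ge\frac32,\qquad
\langle y^4\rangle_k=\frac32\langle y^2\rangle_k^2+\frac{1-(L+\frac12)^2}2\le\frac53\langle y^2\rangle_k^2 .
\]
By H\"older's inequality, $\langle y\rangle_k\ge\langle y^2\rangle_k^{3/2}\langle y^4\rangle_k^{-1/2}\ge\sqrt{3e_k/10}$.

Let $\lambda\ge2L+3$, and let $e_K$ be the largest $e_k$ not exceeding $\lambda$. Then $\lambda<e_K+4\le7e_K/3$. The function $s\mapsto\sqrt s\,(\lambda+s)^{-3}$ decreases for $s\ge\lambda/5$, and so it decreases for $s\ge e_K$. The $e_k$ have spacing $4$, and therefore
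\[
S_3\ge\sqrt{\frac3{10}}\sum_{k\ge K}\frac{\sqrt{e_k}}{(\lambda+e_k)^3}
\ge\frac14\sqrt{\frac3{10}}\int_\lambda^\infty\frac{\sqrt s\,ds}{(\lambda+s)^3}
=\sqrt{\frac3{10}}\,\frac\pi{64\lambda^{3/2}} .
\]
This completes the proof of Eq.~(\ref{S}).

\end{document}
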